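\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Rp}{\mathbb R^n_+}
\newcommand{\B}{\mathbb B^n}
\newcommand{\dM}{\partial M}
\newcommand{\e}{\varepsilon}
\newcommand{\ba}{\mathbf a}
\newcommand{\U}{\mathcal U}
\newcommand{\D}{\mathcal D}
\newcommand{\ab}{{\alpha\beta}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Linear perturbations of the boundary Yamabe problem]{Blow-up for linear perturbations of the Yamabe problem on arbitrary manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On every compact manifold with boundary of positive type and dimension $n\ge3$, we construct blowing-up solutions for every small linear perturbation of the scalar-flat Yamabe problem which is positive somewhere on the boundary. No curvature assumption is made. If $n\ge5$ and the manifold is not conformally a ball, the number of bubbles can be prescribed.
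\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a smooth, compact, connected Riemannian manifold of dimension $n\ge3$ with nonempty boundary. Escobar \cite{E} asked for a scalar-flat metric conformal to $g$ whose boundary has constant mean curvature. Let $R_g$ be the scalar curvature, $H_g$ the mean curvature, $\pi$ the trace-free second fundamental form and $\nu$ the outer unit normal. Put
\[
c_n=\tfrac{n-2}{4(n-1)},\qquad p=\tfrac{2(n-1)}{n-2},\qquad L_g=\Delta_g-c_nR_g,\qquad B_g=\partial_\nu+\tfrac{n-2}2H_g .
\]
The problem is governed by the quadratic form
\[
E(u)=\int_M\left(|\nabla u|^2+c_nR_gu^2\right)dv_g+\frac{n-2}2\int_{\dM}H_gu^2d\sigma_g
\]
and by the conformal invariant $Q(M,\dM)=\inf E(u)/\|u\|_{L^p(\dM)}^2$. When $Q(M,\dM)>0$, the required metrics are $u^{4/(n-2)}g$, where $u>0$ solves
\begin{equation}\label{P}
\begin{cases}L_gu=0&\text{in }M,\\ B_gu+\e\gamma u=(n-2)u^{\frac n{n-2}}&\text{on }\dM\end{cases}
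\end{equation}
with $\e=0$. The model solutions on $\Rp=\{x=(z,t):z\in\mathbb R^{n-1},\ t\ge0\}$ are the \emph{bubbles}, that is, the translations and dilations of
\[
U(z,t)=\left((1+t)^2+|z|^2\right)^{-\frac{n-2}2}.
\]

For $\e=0$ the set of solutions is not compact on the unit ball $\B$. For the other conformal classes, after the work of several authors (see \cite{Al11,KMW}), Gong, Kim, Musso and Wei \cite{GKMW1,GKMW2} proved that compactness holds for $n\le14$ and can fail for $n\ge15$.

We study the stability of this picture. \emph{For which $(M,g)$ and $\gamma$ does \eqref{P} have positive solutions which blow up as $\e\to0^+$?} Ghimenti, Micheletti and Pistoia found such solutions, with one bubble, for $\gamma>0$ on $\dM$, provided that
\begin{itemize}
\item[$\diamond$] $n\ge7$ and $\pi$ vanishes nowhere \cite{GMP1}, or
\item[$\diamond$] $n\ge11$, $\pi\equiv0$ and the Weyl tensor vanishes nowhere on $\dM$ \cite{GMP2}.
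\end{itemize}
Doubly perturbed problems are treated in \cite{GM2}, and clusters of bubbles for negative prescribed scalar curvature in \cite{CPV}. For closed manifolds see \cite{EPV,PV}. The constructions in \cite{GMP1,GMP2} need a curvature quantity which gives the leading term of the energy of a bubble at all boundary points.

We show that no such condition is needed. We say that a family $u_\e$ \emph{blows up with $k$ bubbles} if it differs by $o(1)$ in $H^1(M)$ from a sum of $k$ bubbles, centred at points $q_{i,\e}\in\dM$, whose scales $\delta_{i,\e}$ and mutual interactions tend to zero (see Section \ref{s2}). Along subsequences the centres converge to the blow-up points.

\begin{thm}\label{main}
Assume $n\ge3$ and $Q(M,\dM)>0$, and let $\gamma\in C^1(\dM)$ be positive at some point. Then for every small $\e>0$ problem \eqref{P} has a positive solution $u_\e$ such that $\|u_\e\|_{H^1}$ is bounded and $\max u_\e\to\infty$ as $\e\to0$. More precisely, there is a family which blows up with $k$ bubbles in each of the following cases:
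\begin{itemize}
\item[(i)] $M$ is not conformally equivalent to $\B$, and $k=1$;
\item[(ii)] $M$ is not conformally equivalent to $\B$, $n\ge5$, and $k$ is arbitrary;
\item[(iii)] $M$ is conformally equivalent to $\B$, and $k=2$.
\end{itemize}
\end{thm}

If there are no umbilic points, we can also locate the bubbles.

\begin{thm}\label{loc}
Assume in addition that $n\ge5$ and that $\pi$ vanishes nowhere. For the solutions in (ii) and for each $i$, every limit point $q_0$ of $q_{i,\e}$ is a maximum point of $\gamma/|\pi|$. Along the corresponding sequence, $\delta_{i,\e}/\e\to C_n\gamma(q_0)/|\pi(q_0)|^2$, where $C_n>0$ depends only on $n$.
\end{thm}

\begin{rem}
The assumption on $\gamma$ cannot be dropped: compactness holds if $\gamma<0$, $n\ge7$ and $\pi$ vanishes nowhere \cite{GM1}. Negativity of $\gamma$ at some points, which was expected in \cite{GMP1} to restore compactness, does not suffice. On the ball one bubble is impossible if $\gamma>0$ (Remark \ref{KW}). By (ii) and a diagonal argument there are also families with unbounded energy. We do not decide which other values of $k$ occur when $n=3,4$ or on the ball.
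\end{rem}

\begin{rem}
Theorem \ref{loc} gives the location conjectured in \cite[Remark 2]{GMP1}, with the norm of $\pi$ there replaced by its square. If $\gamma/|\pi|$ has a single maximum point, all $k$ bubbles cluster at it. The fact behind the theorem, that the reduced energy begins with a negative multiple of $|\pi|^2\delta^2$, is known: Mukherjee and Sarkar \cite{MS} computed the coefficient.
\end{rem}

\begin{rem}
We maximize a Ljapunov--Schmidt reduced energy without computing its leading term. Two sign properties suffice. First, the energy of a corrected bubble is uniformly below the Euclidean level (Proposition \ref{one}). This is the counterpart, for the reduced functional, of the test function estimates of Brendle \cite{Br}, Chen \cite{Ch} and Almaraz \cite{Al15}, and the gauge decomposition in Lemma \ref{hess} is theirs. The mass enters through a variational characterization, as in Hermann and Humbert \cite{HH}. Second, putting two configurations of bubbles together lowers the energy (Proposition \ref{add}). Adding one bubble at a time in a maximization scheme is an idea of \cite{CPS,AW}.
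\end{rem}

Section \ref{s2} fixes the setting and Section \ref{s3} contains the reduction. The reduced functional is estimated in Section \ref{s4}, and the theorems are proved in Section \ref{s5}. Three technical lemmas are proved in the Appendix.

\section{Variational framework and preliminaries}\label{s2}

Since $Q(M,\dM)>0$, $\|u\|=E(u)^{1/2}$ is an equivalent norm on $H^1(M)$. We write $|\cdot|_s$ for the norm of $L^s(\dM)$, $p'$ for the conjugate exponent of $p$, and $f(u)=(n-2)u_+^{p-1}$. For small $\e\ge0$ set
\[
\langle u,v\rangle_\e=E(u,v)+\e\int_{\dM}\gamma uv,\qquad
J_\e(u)=\frac12\langle u,u\rangle_\e-\frac{n-2}p\int_{\dM}u_+^p .
\]
Then $J_\e''$ is uniformly continuous on bounded sets. Critical points of $J_\e$ are bounded \cite{Che}, hence classical solutions. The Green function of $\langle\cdot,\cdot\rangle_\e$ satisfies the standard bounds
\begin{equation}\label{green}
c\,d(x,y)^{2-n}\le G_\e(x,y)\le C\,d(x,y)^{2-n},
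\end{equation}
uniformly in $\e$ by comparison with two constant perturbations. The functional $J_0$ of the metric $\Lambda^{4/(n-2)}g$, evaluated at $u$, equals that of $g$ at $\Lambda u$.

Let $A$ be the energy $J_0$ of $U$ on $\Rp$. Put $Z^l=\partial_lU$ for $l<n$, $Z^n=\frac{n-2}2U+x\cdot\nabla U$, and $\phi_\delta=\delta^{-(n-2)/2}\phi(\cdot/\delta)$. On $D^{1,2}(\Rp)$ consider
\[
\mathcal L_\delta(\phi)=\int_{\Rp}|\nabla\phi|^2-n\int_{\partial\Rp}U_\delta^{p-2}\phi^2,
\]
and let $\perp$ denote orthogonality in $L^2(\partial\Rp,U_\delta^{p-2}dz)$. The map
\begin{equation}\label{mob}
y=2\,\frac{x+e_n}{|x+e_n|^2}-e_n
\end{equation}
is an isometry from $(\Rp,4U^{4/(n-2)}dx^2)$ onto $\B\setminus\{-e_n\}$. With $\bar\phi=\phi/U$, it turns $\mathcal L_1(\phi)$ into a positive multiple of $\int_{\B}|\nabla\bar\phi|^2-\int_{\partial\B}\bar\phi^2$, and the $Z^l$ into linear functions. The Steklov eigenvalues of $\B$ are $0,1,2,\dots$. Hence $\mathcal L_1$ is nondegenerate on $\{\phi\perp Z^l\ \forall l\}$, nonnegative on $\{\phi\perp U\}$, and coercive on the intersection of these spaces.

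We use a variant of the conformal Fermi coordinates of Marques \cite{Ma}. Greek indices run from $1$ to $n$. For a vector field $Y$ put
\[
(\D Y)_\ab=\partial_\alpha Y_\beta+\partial_\beta Y_\alpha-\tfrac2n(\dv Y)\delta_\ab .
\]
Let $\mathcal P_m$ be the space of trace-free symmetric matrices of homogeneous polynomials of degree $m$. Let $\mathcal G_m\subset\mathcal P_m$ consist of the $\D Y$ with $Y$ a homogeneous polynomial field and $Y_n(z,0)=0$, and let $\mathcal T_m=\{K\in\mathcal P_m:K_{\alpha n}=0\}$. Given $K\in\mathcal P_m$, the system $(\D Y)_{\alpha n}=K_{\alpha n}$, $Y(z,0)=0$, is solved recursively in powers of $t$. So $\mathcal P_m=\mathcal G_m+\mathcal T_m$, and we can fix $O(n-1)$-invariant spaces $\mathcal C_m\subset\mathcal T_m$ with
\[
\mathcal P_m=\mathcal G_m\oplus\mathcal C_m .
\]

\begin{lem}\label{chart}
There are $r_0>0$, boundary charts $\psi_q:B^+_{3r_0}\to M$ centred at $q\in\dM$, and positive functions $\Lambda_q$ on $M$ with $\Lambda_q(q)=1$, such that on $B_{2r_0}^+$ the metric $g_q=\Lambda_q^{4/(n-2)}g$ has matrix $e^h$ with
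\[
\tr h=0,\qquad h=\sum_{m=1}^nP_q^m+O(|x|^{n+1}),\qquad P_q^m\in\mathcal C_m .
\]
They depend smoothly on $q$ and on an orthonormal frame of $T_q\dM$, and a change of frame composes $\psi_q$ with an element of $O(n-1)$. The term $P^1_q$ is an injective, linear, equivariant function of $\pi(q)$.
\end{lem}

\begin{proof}
Start from Fermi coordinates and write the metric as a scalar times $e^h$, with $\tr h=0$. If $Y$ is homogeneous of degree $m+1$ and $Y_n(z,0)=0$, composing the chart with $x\mapsto x+Y(x)$ changes $h$ by $\D Y+O(|x|^{m+1})$. For $m=1,\dots,n$ in turn, remove the $\mathcal G_m$-component of $h$, using a fixed equivariant right inverse of $\D$. Then absorb the scalar in $\Lambda_q$, and extend $\Lambda_q$ by a radial cut-off.

In Fermi coordinates the linear part of $h$ is $-2t\pi(q)$ plus a multiple of $\D(t^2e_n)$. So $P_q^1$ is the $\mathcal C_1$-component of $-2t\pi(q)$. If it is zero, then $\partial g_q(0)=0$ and $q$ is umbilic.
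\end{proof}

In these charts $dv=dx$. With $S=I-e^{-h}$ we have
\begin{equation}\label{geo}
\begin{gathered}
S_{\alpha n}=O(|x|^{n+1}),\qquad d\sigma=(1+O(|x|^{n+1}))dz,\qquad H_{g_q}=O(|x|^n),\\
\tr S=-\tfrac12|h|^2+O(|h|^3),\qquad R_{g_q}=\partial_\ab S_\ab+\mathcal R(\partial h)+O(|h||\partial h|^2),
\end{gathered}
\end{equation}
where $\mathcal R$ is a quadratic form with constant coefficients.

Fix a radial cut-off $\chi$, equal to $1$ on $B_{r_0}$ and supported in $B_{2r_0}$. For $a=(\delta,q)$ define
\begin{gather*}
\iota_a\phi=\Lambda_q\cdot(\chi\phi_\delta)\circ\psi_q^{-1},\qquad
T_au=\big(\chi\cdot(u/\Lambda_q)\circ\psi_q\big)_{1/\delta},\qquad W_a=\iota_aU,\\
\ell_a^l(u)=\int_{\partial\Rp}U^{p-2}Z^l\,T_au\,dz=:\int_{\dM}z_a^lu,\qquad
\U_a=\frac{\delta^{(n-2)/2}}{(\delta+d(\cdot,q))^{n-2}} .
\end{gather*}
Then $|z_a^l|\le C\U_a^{p-1}$. For $\ba=(a_1,\dots,a_k)$ put
\begin{gather*}
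W_\ba=\sum_iW_{a_i},\qquad X_\ba=\{u\in H^1(M):\ell^l_{a_i}(u)=0\ \ \forall i,l\},\\
\tau_{ij}=\Big(\frac{\delta_i\delta_j}{\delta_i^2+\delta_j^2+d(q_i,q_j)^2}\Big)^{\frac{n-2}2},\qquad
\mathcal A_k(\eta)=\{\ba:0<\delta_i\le\eta,\ \tau_{ij}\le\eta\ \ \forall i\ne j\}.
\end{gather*}
Neither $W_\ba$ nor $X_\ba$ depends on the frames. Blow-up with $k$ bubbles means that $\|u_\e-W_{\ba_\e}\|\to0$ with $\ba_\e\in\mathcal A_k(\eta_\e)$ and $\eta_\e\to0$.

As $\eta\to0$ the bubbles decouple in the usual way (cf.\ \cite{Ba}): for $\phi\in D^{1,2}(\Rp)$, $i\ne j$ and $0<s<p$,
\begin{equation}\label{dec}
T_{a_i}\iota_{a_i}\phi\to\phi,\qquad T_{a_i}\iota_{a_j}\phi\rightharpoonup0,\qquad\int_{\dM}\U_{a_i}^s\U_{a_j}^{p-s}\to0 .
\end{equation}
In particular the matrix $\ell^l_{a_i}(\iota_{a_j}Z^m)$ tends to an invertible diagonal matrix. Thus $\operatorname{dist}(v,X_\ba)\le C\sum|\ell^l_{a_i}(v)|$ for all $v$.

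Finally we recall the positive mass theorem. Almaraz, Barbosa and de Lima \cite{ABL} proved it for $n\le7$ and for spin manifolds, and reduced it in general to the case without boundary. That case holds in all dimensions by Schoen and Yau \cite{SY} and Brendle and Wang \cite{BW}; see also \cite[Section 2.6]{GKMW2}.

\begin{thm}\label{pmt}
Let $(\hat M,\hat g)$ be complete, connected and scalar-flat, with minimal boundary. Suppose that outside a compact set it is the exterior of a half-ball in $\Rp$, with $|\partial^j(\hat g-I)|=O(|y|^{-\vartheta-j})$ for $j\le2$ and some $\vartheta>\frac{n-2}2$. Then
\[
\mathfrak m=\lim_{R\to\infty}\Big(\int_{S_R^+}(\partial_\beta\hat g_\ab-\partial_\alpha\hat g_{\beta\beta})\frac{y_\alpha}R+\int_{\partial S_R^+}\hat g_{\alpha n}\frac{y_\alpha}R\Big)\ge0,
\]
with equality only if $\hat M$ is isometric to $\Rp$. Here $S_R^+$ is the coordinate hemisphere of radius $R$.
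\end{thm}

\section{Finite dimensional reduction}\label{s3}

Fix $k$. In this section and in Proposition \ref{add}, $\eta$ is small, $\ba\in\mathcal A_k(\eta)$ and $0\le\e\le\eta$. The symbol $o(1)$ denotes a quantity which tends to zero uniformly as $\eta\to0$. The next lemma is proved in the Appendix.

\begin{lem}\label{lin}
The operator $J_0''(W_\ba):X_\ba\to X_\ba^*$ has a uniformly bounded inverse.
\end{lem}

\begin{prop}\label{red}
There is $r>0$ such that $J_\e|_{X_\ba}$ has exactly one critical point $u=u_{\e,\ba}$ with $\|u-W_\ba\|\le r$. It is of class $C^1$ in $(\e,\ba)$, and $\|u-W_\ba\|=o(1)$. Put $F_\e(\ba)=J_\e(u_{\e,\ba})$.
\begin{itemize}
\item[(a)] If $\|v-W_\ba\|\le r$, then $\|u-v\|\le C\big(\|J_\e'(v)\|_{X_\ba^*}+\sum|\ell_{a_i}^l(v)|\big)$.
\item[(b)] $J_\e'(u)=\sum c_{il}\ell^l_{a_i}$ with $|c_{il}|\le C\|J_\e'(u)\|=o(1)$, and $\partial_\e F_\e=\frac12\int_{\dM}\gamma u^2$.
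\item[(c)] $u\ge c\sum_i\U_{a_i}$ on $M$, and $\langle u,\varphi\rangle_\e=\int_{\dM}(1+\theta)f(u)\varphi$ for all $\varphi$, where $|\theta|_\infty=o(1)$.
\item[(d)] If $\ba$ is a critical point of $F_\e$, then $u$ solves \eqref{P}.
\end{itemize}
\end{prop}

\begin{proof}
By \eqref{dec}, both $J_\e'(W_\ba)$ and $\operatorname{dist}(W_\ba,X_\ba)$ are $o(1)$. On a small fixed ball about $W_\ba$, the restriction of $J_\e''$ to $X_\ba$ is close to the operator of Lemma \ref{lin}. The contraction principle gives existence, uniqueness and (a). The implicit function theorem, applied to the Lagrange system, gives the $C^1$ dependence. The bound on the multipliers follows by testing with $\iota_{a_i}Z^l$, and the formula for $\partial_\e F_\e$ holds because $X_\ba$ does not depend on $\e$.

For (c), write
\[
u(x)=\int_{\dM}G_\e(x,\cdot)\Big(f(u)+\sum c_{il}z_{a_i}^l\Big).
\]
Since $|u-W_\ba|_p=o(1)$, the integral of $f(u)$ over $\{d(\cdot,q_i)<\delta_i\}$ is at least $c\delta_i^{(n-2)/2}$. By \eqref{green}, $f(u)$ contributes at least $c\sum\U_{a_i}$. The remaining terms contribute $o(1)\sum\U_{a_i}$, because $\int_{\dM}d(x,\cdot)^{2-n}\U_a^{p-1}\le C\U_a(x)$. This gives the lower bound. It implies $|z_{a_i}^l|\le Cf(u)$, and (c) follows from (b).

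For (d), let $D_1,\dots,D_n$ be $\delta_i$ times the derivatives in $q_i$ (along the frame) and in $\delta_i$. Differentiating the constraints gives
\[
D_mF_\e=-\sum_lc_{il}(D_m\ell_{a_i}^l)(u).
\]
After rescaling, $D_mz_{a_i}^l$ converges in $L^{p'}$ to the derivative of $U^{p-2}Z^l$ under the corresponding translation or dilation, while $T_{a_i}u\rightharpoonup U$. Hence $(D_m\ell_{a_i}^l)(u)=\int U^{p-2}Z^lZ^m+o(1)$. This matrix is invertible, so all $c_{il}$ vanish at a critical point.
\end{proof}

\section{The reduced functional}\label{s4}

We first describe the interaction between two groups of bubbles.

\begin{prop}\label{add}
Let $\ba=(\ba',\ba'')$, $u=u_{\e,\ba'}$, $w=u_{\e,\ba''}$ and $I=\langle u,w\rangle_\e$. Then
\[
F_\e(\ba)=F_\e(\ba')+F_\e(\ba'')-(1+o(1))I,\qquad\|u_{\e,\ba}-u-w\|^2=o(1)I .
\]
Moreover, $I\ge c\tau_{ij}$ whenever $a_i$ belongs to $\ba'$ and $a_j$ to $\ba''$.
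\end{prop}

\begin{proof}
By Proposition \ref{red}(c), both $\int_{\dM}f(u)w$ and $\int_{\dM}f(w)u$ equal $(1+o(1))I$. So $I=o(1)$ by \eqref{dec}. Integrating the lower bounds for $u$ and $w$ over the core $\{d(\cdot,q)<\delta\}$ of the bubble with the smaller scale gives $I\ge c\tau_{ij}$.

Let $\underline v=\min(u,w)$ and $\overline v=\max(u,w)$. Since $u-\underline v$ and $w-\underline v$ are the positive and negative parts of $u-w$, they are orthogonal for $\langle\cdot,\cdot\rangle_\e$. By (c) again, $\langle u,\underline v\rangle_\e\le I$ and $\langle w,\underline v\rangle_\e\le I$. Therefore
\[
\langle\underline v,\underline v\rangle_\e=\langle u,\underline v\rangle_\e+\langle w,\underline v\rangle_\e-I\le I,
\]
and $\int_{\dM}\underline v^p\le CI^{p/2}=o(I)$. For $1<s\le p$, H\"older's inequality yields
\begin{equation}\label{cross}
\int_{\dM}\overline v^{\,p-s}\underline v^s\le\Big(\int_{\dM}\overline v^{\,p-1}\underline v\Big)^{\frac{p-s}{p-1}}\Big(\int_{\dM}\underline v^p\Big)^{\frac{s-1}{p-1}}=o(I).
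\end{equation}

Put $v=u+w$. We have the pointwise bounds
\begin{gather*}
|v^p-u^p-w^p-pu^{p-1}w-pw^{p-1}u|\le C(\overline v^{\,p-2}\underline v^2+\overline v\,\underline v^{p-1}),\\
|f(v)-f(u)-f(w)|\le C\overline v^{\,p-2}\underline v .
\end{gather*}
The first one and \eqref{cross} give $J_\e(v)=J_\e(u)+J_\e(w)-I+o(I)$. Since $X_\ba=X_{\ba'}\cap X_{\ba''}$, the second one gives
\[
\|J_\e'(v)\|^2_{X_\ba^*}\le C|\overline v^{\,p-2}\underline v|_{p'}^2\le C|\overline v|_p^{p-2}\int_{\dM}\overline v^{\,p-2}\underline v^2=o(I).
\]
For $a_i$ in $\ba'$ we have $|\ell_{a_i}^l(v)|=|\ell_{a_i}^l(w)|\le C\int f(u)w\le CI$, and similarly for $\ba''$. By Proposition \ref{red}(a), $\|u_{\e,\ba}-v\|^2=o(I)$. Finally,
\[
J_\e(v)-F_\e(\ba)=\sum c_{il}\ell_{a_i}^l(v)+O(\|u_{\e,\ba}-v\|^2)=o(I).\qedhere
\]
\end{proof}

We turn to a single bubble $a=(\delta,q)$. Let
\[
d=\lfloor\tfrac{n-2}2\rfloor,\qquad P=P_q=\sum_{m=1}^dP_q^m,\qquad\omega=\delta+|x|,\qquad d\varpi=\delta^{n-2}\omega^{2-2n}dx,
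\]
and
\[
N^2=\sum_{m=1}^d|P^m|^2\int_{B^+_{r_0}}\omega^{2m}d\varpi,\qquad\mu^2=N^2+\delta^{n-2}.
\]
The integral is comparable to $\delta^{2m}$ if $2m<n-2$, and to $\delta^{n-2}|\log\delta|$ if $2m=n-2$. For $n=3$ we have $P=0$.

\begin{prop}\label{one}
The following estimates hold uniformly in $q\in\dM$ for small $\delta$.
\begin{itemize}
\item[(a)] $\|J_0'(W_a)\|\le C\mu$ and $|F_0(a)-A|\le C\mu^2$.
\item[(b)] If $M$ is not conformally equivalent to $\B$, then $F_0(a)\le A-c\mu^2$.
\item[(c)] If $n\ge5$ and $\pi$ vanishes nowhere, then $F_0(a)=A-\kappa_n|\pi(q)|^2\delta^2+o(\delta^2)$, where $\kappa_n>0$ depends only on $n$.
\end{itemize}
\end{prop}

The proof needs two lemmas, which are proved in the Appendix. The first concerns the region near the bubble. For a trace-free symmetric matrix field $K$ with $K_{\alpha n}=0$ set
\begin{align*}
\mathfrak q_\delta(K)&=c_nU_\delta^2\,\mathcal R(\partial K)+\tfrac1{4(n-1)}|\nabla U_\delta|^2|K|^2,\\
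\mathfrak l_\delta(K,\phi)&=\int_{\Rp}\big(c_nU_\delta\phi\,\partial_\ab K_\ab-K_\ab\,\partial_\alpha U_\delta\,\partial_\beta\phi\big),\\
\mathcal Q_\delta(K,\phi)&=\int_{\Rp}\mathfrak q_\delta(K)+2\mathfrak l_\delta(K,\phi)+\mathcal L_\delta(\phi).
\end{align*}

\begin{lem}\label{hess}
For every $P\in\bigoplus_{m\le d}\mathcal C_m$ and every small $\delta$ there is $\phi\in D^{1,2}(\Rp)$ with $\phi\perp U_\delta,Z_\delta^1,\dots,Z^n_\delta$, such that
\[
\|\nabla\phi\|_{L^2}\le CN,\qquad\mathcal Q_\delta(\chi P,\phi)\le-cN^2 .
\]
\end{lem}

The second concerns the rest of the manifold. Fix $q_0\in\dM$, use the metric $g_{q_0}$, and put $\Gamma=\chi|x|^{2-n}$ and $\theta=x/|x|$. For $\rho<r_0$ and a smooth function $\xi$ vanishing near $\overline{B_\rho^+}$, let
\[
\mathcal M_\rho(\xi)=E_{M\setminus B_\rho^+}(\Gamma+\xi)-\int_{\Rp\setminus B_\rho^+}\big|\nabla|x|^{2-n}\big|^2+c_n\int_{S_\rho^+}\big(\Gamma^2\partial_\beta S_\ab-S_\ab\partial_\beta\Gamma^2\big)\theta_\alpha .
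\]
The subscript of $E$ restricts both integrals in $E$ to the indicated region.

\begin{lem}\label{mass}
Suppose that $P_{q_0}=0$ and that $M$ is not conformally equivalent to $\B$. Then there is a smooth $\xi$, vanishing near $q_0$, with $\limsup_{\rho\to0}\mathcal M_\rho(\xi)<0$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{one}]
By compactness it suffices to argue along an arbitrary sequence with $\delta\to0$, $q\to q_0$ and convergent frames. We work in the metric $g_q$, so that $W=W_a=\chi U_\delta$. Let $\Pi=\sum_{m\le d}|P^m|\omega^m$ and $\rho_\delta=1/|\log\delta|$. For $j\le2$,
\[
\omega^j|\partial^jP|\le C\Pi,\qquad\omega^j|\partial^j(h-P)|\le C\omega^{d+1}.
\]
Since $2d\le n-2<2d+2$, on $B^+_{2r_0}$ and for $\rho\ge\delta$ we have
\begin{equation}\label{wt}
\int\Pi^2d\varpi\le CN^2,\quad\int_{|x|\ge\rho_\delta^2}\Pi^2d\varpi=o(N^2),\quad\int_{|x|\le\rho}\omega^{2d+2}d\varpi\le C\rho\,\delta^{n-2}.
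\end{equation}

\emph{Step 1: the gradient.} The equation for $U_\delta$ and \eqref{geo} give
\[
J_0'(W)\varphi=\int\big(c_nR_{g_q}W\varphi-S_\ab\partial_\alpha W\partial_\beta\varphi\big)dx+O(\delta^{\frac{n-2}2})\|\varphi\|.
\]
The error comes from the cut-off, the mean curvature and $d\sigma-dz$. It is $o(\delta^{(n-2)/2})\|\varphi\|$ if $\varphi$ is supported in $B^+_{\rho_\delta}$. Moreover,
\[
|S-P|+\omega^2|R_{g_q}-\partial_\ab P_\ab|\le C(\omega\Pi+\omega^{d+1}).
\]
By \eqref{wt} and Hardy's inequality, $|\mathfrak l_\delta(\chi P,\varphi)|\le CN\|\varphi\|$ and
\begin{equation}\label{grad}
J_0'(W)\varphi=\mathfrak l_\delta(\chi P,\varphi)+o(\mu)\|\varphi\|+O(\delta^{\frac{n-2}2})\|\varphi\|,
\end{equation}
where the last term can be omitted if $\varphi$ is supported in $B^+_{\rho_\delta}$. In particular $\|J_0'(W)\|\le C\mu$.

\emph{Step 2: the energy.} Fix $\rho$ and $\xi$ as in the definition of $\mathcal M_\rho$. We claim that
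\begin{equation}\label{en}
2J_0(W+\delta^{\frac{n-2}2}\xi)=2A+\int\mathfrak q_\delta(\chi P)+\delta^{n-2}\mathcal M_\rho(\xi)+O(\rho^{1/2}\mu^2)+o(\mu^2),
\end{equation}
with a constant in $O$ independent of $\rho$ and $\xi$.

The region $M\setminus B_\rho^+$ contributes $\delta^{n-2}\big(E_{M\setminus B_\rho^+}(\Gamma+\xi)+o(1)\big)$. On $B_\rho^+$ the Euclidean terms contribute $2A-\delta^{n-2}\big(\int_{\Rp\setminus B_\rho^+}|\nabla|x|^{2-n}|^2+o(1)\big)$. For the other terms we use
\[
U_\delta\,\partial_\ab U_\delta-\tfrac n{n-2}\partial_\alpha U_\delta\,\partial_\beta U_\delta=-\tfrac1{n-2}|\nabla U_\delta|^2\delta_\ab,
\]
which gives
\begin{multline}\label{div}
c_nU_\delta^2\partial_\ab S_\ab-S_\ab\partial_\alpha U_\delta\partial_\beta U_\delta\\
=c_n\partial_\alpha\big(U_\delta^2\partial_\beta S_\ab-S_\ab\partial_\beta U_\delta^2\big)-\tfrac1{2(n-1)}|\nabla U_\delta|^2\tr S .
\end{multline}
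The flux through $S_\rho^+$ produces the last term of $\mathcal M_\rho$. By \eqref{geo}, the flux through $\{t=0\}$ and the mean curvature term are $O(\rho\delta^{n-2})$. What remains is $\int_{B_\rho^+}\mathfrak q_\delta(P)$, up to an error bounded by
\[
C\int_{B_\rho^+}\big(\omega\Pi^2+\omega^{d+1}\Pi+\omega^{2d+2}\big)d\varpi\le C\rho^{1/2}\mu^2 .
\]
By \eqref{wt}, $\int_{B_\rho^+}\mathfrak q_\delta(P)=\int\mathfrak q_\delta(\chi P)+o(N^2)$. This proves \eqref{en}.

In particular $J_0(W)=A+O(\mu^2)$. Since $\ell_a^l(W)=O(\delta^{n-1})$, Proposition \ref{red}(a) shows that $\Phi=u_{0,a}-W$ has norm $O(\mu)$. Statement (a) follows.

\emph{Step 3: comparison.} Call a sequence $\varphi$ \emph{admissible} if $\|\varphi\|=O(\mu)$ and all weak limits of $T_a\varphi/\mu$ are $\perp U,Z^1,\dots,Z^n$. We first check that $\Phi$ is admissible. Orthogonality to the $Z^l$ follows from the constraints. Next, $\int W^p=\int U^p+O(\delta^{n-1})$ and $J_0(W)=A+O(\mu^2)$ give $J_0'(W)W=O(\mu^2)$. As $u_{0,a}\in X_a$,
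\[
0=J_0'(u_{0,a})u_{0,a}=J_0'(W)W+2J_0'(W)\Phi-(p-2)\int_{\dM}f(W)\Phi+O(\mu^2).
\]
So $\int f(W)\Phi=O(\mu^2)$, which gives orthogonality to $U$.

If $\varphi$ is admissible, then
\begin{equation}\label{comp}
F_0(a)\le J_0(W+\varphi)+o(\mu^2).
\end{equation}
Indeed, Taylor's formula at $u_{0,a}$ gives
\[
J_0(W+\varphi)-F_0(a)=\sum c_l\ell_a^l(W+\varphi)+\tfrac12J_0''(W)[\varphi-\Phi,\varphi-\Phi]+o(\mu^2).
\]
The sum is $O(\mu)o(\mu)$. If $T_a(\varphi-\Phi)/\mu\rightharpoonup\phi$, weak lower semicontinuity bounds the second term below by $\frac12\mu^2(\mathcal L_1(\phi)-o(1))$, and $\mathcal L_1(\phi)\ge0$.

\emph{Step 4: proof of (b).} Take $\phi$ from Lemma \ref{hess}. Let $\zeta$ be a logarithmic cut-off, equal to $1$ on $B_{\rho_\delta^2}$ and supported in $B_{\rho_\delta}$, with $\sup|x||\nabla\zeta|\to0$. Hardy's inequality gives $\int|\nabla(\zeta\phi)|^2\le\int|\nabla\phi|^2+o(N^2)$. By \eqref{wt} and H\"older's inequality, the other terms of $\mathcal Q_\delta(\chi P,\phi)$ change by $o(N^2)$ when $\phi$ is replaced by $\zeta\phi$.

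The sequence $\varphi=\zeta\phi+\delta^{(n-2)/2}\xi$ is admissible, and its two summands have disjoint supports. So \eqref{grad}, \eqref{en} and \eqref{comp} give
\begin{align*}
2(F_0(a)-A)&\le\mathcal Q_\delta(\chi P,\zeta\phi)+\delta^{n-2}\mathcal M_\rho(\xi)+C\rho^{1/2}\mu^2+o(\mu^2)\\
&\le-cN^2+\delta^{n-2}\mathcal M_\rho(\xi)+C\rho^{1/2}\mu^2+o(\mu^2).
\end{align*}
If $P_{q_0}\ne0$, then $\delta^{n-2}=o(N^2)$ and we take $\xi=0$. If $P_{q_0}=0$, we take $\xi$ from Lemma \ref{mass}. In both cases a small fixed $\rho$ yields $\limsup(F_0(a)-A)/\mu^2<0$. Since the sequence was arbitrary, (b) follows.

\emph{Step 5: proof of (c).} Now $\mu$ is comparable to $\delta$. The terms $P^m$ with $m\ge2$ contribute $o(\delta^2)$ to $N^2$, and $\delta^{n-2}=o(\delta^2)$. Suppose that $\|\varphi\|=O(\delta)$ and $T_a\varphi/\delta\rightharpoonup\phi$. By \eqref{grad}, and \eqref{en} with $\rho$ arbitrarily small,
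\[
\liminf2\delta^{-2}(J_0(W+\varphi)-A)\ge\mathcal Q_1(P_{q_0}^1,\phi).
\]
For $\varphi=\delta\iota_a\phi$ the limit exists and equality holds. Apply the inequality to $\Phi$, and the equality together with \eqref{comp}. We find that $2\delta^{-2}(F_0(a)-A)$ tends to the minimum of $\mathcal Q_1(P_{q_0}^1,\phi)$ over $\phi\perp U,Z^1,\dots,Z^n$. By Lemma \ref{chart}, this is a universal $O(n-1)$-invariant quadratic form in $\pi(q_0)$, hence a multiple of $|\pi(q_0)|^2$. The multiple is negative by (b).
\end{proof}

It remains to include the perturbation. We have $|W_a|_2^2=(1+o(1))b(\delta)$, where $b(\delta)=b_n\delta$ for $n\ge4$ and $b(\delta)=b_3\delta|\log\delta|$ for $n=3$, with $b_n>0$. The quantity $\mu^2+|W_a|_{p'}^2$ is $O(\delta)$ for $n=3$, $O(\delta^2|\log\delta|^2)$ for $n=4$ and $O(\delta^2)$ for $n\ge5$. So Proposition \ref{red}(a) gives
\begin{equation}\label{err}
\|u_{\e,a}-W_a\|^2\le C(\mu^2+|W_a|_{p'}^2)=o(b(\delta)).
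\end{equation}
Integrating $\partial_\e F_\e=\frac12\int\gamma u_{\e,a}^2$ we obtain
\begin{equation}\label{pert}
F_\e(a)=F_0(a)+\tfrac12\e\,b(\delta)\big(\gamma(q)+o(1)\big)\qquad\text{as }\delta\to0,
\end{equation}
uniformly in $q$ and in small $\e$.

\section{Proof of Theorems \ref{main} and \ref{loc}}\label{s5}

\begin{proof}[Proof of Theorem \ref{main}(i) and (ii)]
Fix $\eta$ so small that the preceding results apply to all configurations of at most $k$ bubbles, with the $o(1)$ terms in Propositions \ref{red} and \ref{add} less than $1/2$. For $\ba\in\mathcal A_j(\eta)$ put $\mathcal E(\ba)=F_\e(\ba)-jA$. Let $\mathsf M_j$ be its supremum, and $\mathsf M_0=0$. By Propositions \ref{add} and \ref{one}(b) and by \eqref{pert},
\begin{align}
\mathcal E(\ba)&\le\sum_i\mathcal E(a_i)-c\sum_{i<i'}\tau_{ii'}\le C\e-c\sum_i\delta_i^{n-2}-c\sum_{i<i'}\tau_{ii'},\label{up1}\\
\mathcal E(\ba)&\le\mathsf M_{j-1}+\mathcal E(a_i)\le\mathsf M_{j-1}+C\e b(\delta_i)\qquad\text{for each }i.\label{up2}
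\end{align}
Fix a small $\e>0$. We prove by induction on $j\le k$ that $\mathsf M_j>\mathsf M_{j-1}$ and that $\mathsf M_j$ is attained at an interior point.

Let $a=(\delta,q)$ with $\gamma(q)>0$. By \eqref{pert} and Proposition \ref{one}(a), $\mathcal E(a)\ge\frac14\e\gamma(q)b(\delta)$ if $\delta$ is small enough, depending on $\e$. So $\mathsf M_1>0$.

Now let $j\ge2$ and $n\ge5$, and let $\ba'$ be an interior maximum point for $j-1$. Then $u_{\e,\ba'}$ solves \eqref{P}, so it is bounded. As $\delta\to0$ we have $(\ba',a)\in\mathcal A_j(\eta)$ and, by \eqref{err},
\[
\langle u_{\e,\ba'},u_{\e,a}\rangle_\e\le C_\e\int_{\dM}u_{\e,a}^{p-1}\le C_\e\big(\delta^{\frac{n-2}2}+\delta^{p-1}\big)=o(\delta).
\]
Proposition \ref{add} gives $\mathcal E(\ba',a)\ge\mathsf M_{j-1}+\frac14\e\gamma(q)b_n\delta-o(\delta)$. Hence $\mathsf M_j>\mathsf M_{j-1}$.

By \eqref{up2}, the scales of a maximizing sequence stay away from zero, so $\mathsf M_j$ is attained. Since $\mathsf M_j>0$, \eqref{up1} shows that at a maximum point
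\[
\sum\delta_i^{n-2}+\sum\tau_{ii'}\le C\e .
\]
For small $\e$ this point is interior, which completes the induction. For $j=k$, Proposition \ref{red} gives a positive solution with $k$ bubbles, whose maximum is at least $c\delta_1^{-(n-2)/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{loc}]
Put $\mathcal H(\lambda,q)=\frac12b_n\lambda\gamma(q)-\kappa_n\lambda^2|\pi(q)|^2$. By Proposition \ref{one}(c) and \eqref{pert},
\[
\mathcal E(\lambda\e,q)=\e^2\big(\mathcal H(\lambda,q)+o(1)\big)
\]
uniformly for bounded $\lambda$. At a maximum point, \eqref{up2} gives $\mathcal E(a_i)>0$, and the same two estimates then force $\delta_i\le C\e$. By \eqref{up1},
\begin{equation}\label{up3}
\mathsf M_k\le\e^2\sum_i\mathcal H(\delta_i/\e,q_i)+o(\e^2).
\end{equation}

For a lower bound, fix distinct points $\bar q_1,\dots,\bar q_k$ and numbers $\lambda_i>0$, and take $\bar a_i=(\lambda_i\e,\bar q_i)$. Let $u=u_{\e,(\bar a_1,\dots,\bar a_{j-1})}$ and $w=u_{\e,\bar a_j}$. The minimum of two of these bubbles is $O(\e^{(n-2)/2})$. So, by Proposition \ref{red}(a), $u$ and $w$ are within $O(\e)$ of the corresponding sums of bubbles. Thus $\int f(u)=o(\e)$ and $\int w=O(\e)$ on $\dM$.

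Away from their own centres, $u$ and $w$ have $H^1$ norm $O(\e)$ and solve linear problems whose boundary potentials $(1+\theta)f(u)/u$ and $(1+\theta)f(w)/w$ are small in $L^{n-1}$. Moser iteration shows that they are $O(\e)$ pointwise there. Splitting $\dM$ into a neighbourhood of $\bar q_j$ and its complement, we get
\[
\langle u,w\rangle_\e\le2\int_{\dM}f(u)w\le C\e^{p-1}\int_{\dM}w+C\e\int_{\dM}f(u)=o(\e^2).
\]
By Proposition \ref{add}, $\liminf\e^{-2}\mathsf M_k\ge\sum\mathcal H(\lambda_i,\bar q_i)$, and therefore $\liminf\e^{-2}\mathsf M_k\ge k\max\mathcal H$.

By \eqref{up3}, each $(\delta_i/\e,q_i)$ accumulates only at maximum points of $\mathcal H$ on $[0,\infty)\times\dM$. These are the points where $\gamma/|\pi|$ is maximal and $\lambda=b_n\gamma/(4\kappa_n|\pi|^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
A conformal change multiplies $\gamma$ by a positive function, so we may assume that $M=\B$ is Euclidean. We now take for $\psi_q:\Rp\to\B\setminus\{-q\}$ a M\"obius map with $d\psi_q(0)$ isometric, and $\chi\equiv1$. The proofs of Propositions \ref{red} and \ref{add} are unchanged.

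Each $W_a$ is an exact solution for $\e=0$, so $u_{0,a}=W_a$ and $F_0(a)=A$. The $z_a^l$ span $W_a^{p-2}$ times the tangent space to the family of bubbles. We identify $a$ with the point $\psi_q(\delta e_n)$ of the hyperbolic ball. The M\"obius group acts by $\sigma^*u=|\sigma'|^{(n-2)/2}u\circ\sigma$. It preserves $J_0$, and $\sigma^*W_{\sigma a}=W_a$, $\sigma^*X_{\sigma\ba}=X_\ba$.

\emph{Step 1: parameters.} For distinct $q_1,q_2\in\partial\B$ with $\gamma_i=\gamma(q_i)>0$, put
\[
\Omega=|q_1-q_2|\sqrt{\gamma_1\gamma_2},
\]
and let $\Omega_0$ be the maximum of $\Omega$. Let $\mathsf c$ be the unit speed hyperbolic geodesic from $q_1$ to $q_2$, with $\mathsf c(0)$ closest to the origin. With $t_0=\frac12\log(\gamma_2/\gamma_1)$, set
\[
a_1=\mathsf c(t+t_0+\log s),\qquad a_2=\mathsf c(t+t_0-\log s),\qquad|t|\le1 .
\]
Then $(t,q_1,q_2,s)$ are $C^1$ coordinates for the pair $\ba$. As $s\to0$, the centres of $a_1,a_2$ tend to $q_1,q_2$, and their scales satisfy
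\[
\gamma_1\delta_1=(1+o(1))\Omega se^t,\qquad\gamma_2\delta_2=(1+o(1))\Omega se^{-t}.
\]
The pair is M\"obius equivalent to $(U_{s^2},U)$. So $E(W_{a_1},W_{a_2})=(D+o(1))s^{n-2}$ with $D=\int_{\partial\Rp}f(U)$.

Define $\lambda=\e b(s)\Omega_0/(Ds^{n-2})$, which is a decreasing function of $s$. For a large constant $L$, fixed below, let
\[
\mathcal K=\{(q_1,q_2,s):\Omega\ge\Omega_0/(4L),\ \tfrac14\le\lambda\le L\}.
\]
This set is compact, and $s\to0$ uniformly on it as $\e\to0$.

\emph{Step 2: expansions.} Proposition \ref{add} gives $F_0(\ba)=2A-(D+o(1))s^{n-2}$ and $\|u_{0,\ba}-W_\ba\|^2=o(s^{n-2})$. Proposition \ref{red}(a) gives $\|u_{\e',\ba}-u_{0,\ba}\|\le C\e|u_{0,\ba}|_2$ for $\e'\le\e$. Moreover $\int_{\partial\B}W_{a_1}W_{a_2}=O(s^{n-2})=o(b(s))$. Hence, for $\beta$ in a bounded equicontinuous family,
\begin{equation}\label{L2}
\int_{\partial\B}\beta\,u_{\e',\ba}^2=\beta(q_1)b(\delta_1)+\beta(q_2)b(\delta_2)+o(b(s)).
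\end{equation}
Taking $\beta=\gamma$ and integrating in $\e'$, we find on $[-1,1]\times\mathcal K$
\begin{equation}\label{ball0}
F_\e-2A=Ds^{n-2}\Big(\lambda\frac\Omega{\Omega_0}\cosh t-1+o(1)\Big).
\end{equation}

Let $\sigma_\tau$ be the translation by $\tau$ along $\mathsf c$. Then $F_\e(\sigma_\tau\ba)$ is the reduced energy at $\ba$ for the coefficient $|\sigma_\tau'|\,\gamma\circ\sigma_\tau$. The derivative $\dot\gamma$ of this coefficient at $\tau=0$ is continuous, with $\dot\gamma(q_1)=\gamma_1$ and $\dot\gamma(q_2)=-\gamma_2$. As in Proposition \ref{red}(b), and by \eqref{L2},
\begin{equation}\label{ball1}
\partial_tF_\e=\frac\e2\int_{\partial\B}\dot\gamma\,u_{\e,\ba}^2=Ds^{n-2}\Big(\lambda\frac\Omega{\Omega_0}\sinh t+o(1)\Big).
\end{equation}

\emph{Step 3: linking.} Write $s_\lambda$ for the value of $s$ corresponding to $\lambda$, and take $y_0\in\mathcal K$ with $\Omega=\Omega_0$ and $\lambda=2$. By \eqref{ball0}, $F_\e-2A\ge\frac12Ds_2^{n-2}$ on $[-1,1]\times\{y_0\}$. Where $\lambda=\frac14$ or $\Omega=\Omega_0/(4L)$, we have $F_\e<2A$. Where $\lambda=L$, we have $F_\e-2A\le2DLs_L^{n-2}$.

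For $n\ge4$, $(s_L/s_2)^{n-2}=(2/L)^{(n-2)/(n-3)}$. For $n=3$ and $L>2$, this ratio tends to zero with $\e$. So we can fix $L$ such that, for small $\e$, there are numbers $C_1,C_2$ with
\[
\max_{[-1,1]\times\partial\mathcal K}F_\e<C_1<C_2<\min_{[-1,1]\times\{y_0\}}F_\e .
\]
By \eqref{ball1}, $\pm\partial_tF_\e>0$ at $t=\pm1$.

Suppose that $F_\e$ has no critical point in $[-1,1]\times\operatorname{int}\mathcal K$. A partition of unity gives a smooth vector field $V$ which vanishes on $\{F_\e\le C_1\}$, does not point outwards at $t=\pm1$, and satisfies $dF_\e(V)\le0$, strictly on $\{F_\e\ge C_2\}$. In finite time its flow carries $\{0\}\times\mathcal K$ into $\{F_\e<C_2\}$. Projecting to $\mathcal K$, we obtain a compactly supported homotopy from the identity of $\operatorname{int}\mathcal K$ to a map which omits $y_0$. This contradicts the invariance of the degree modulo $2$. Hence $F_\e$ has a critical point, and Proposition \ref{red} concludes the proof.
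\end{proof}

\begin{rem}\label{KW}
Let $\gamma>0$ on $\partial\B$, and suppose that solutions $u_\e$ blow up with one bubble. If $W_a$ is the bubble nearest to $u_\e$, then $u_\e\in X_a$, so $u_\e=u_{\e,a}$. The translations along the diameter through $q$ give, as in \eqref{ball1}, the Kazdan--Warner type identity $0=\int\dot\gamma u_\e^2=b(\delta)(\gamma(q)+o(1))$. This is impossible.
\end{rem}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lin}]
The operator is symmetric, so it suffices to exclude a sequence with $\eta\to0$, $\varphi\in X_\ba$, $\|\varphi\|=1$ and $J_0''(W_\ba)\varphi\to0$ in $X_\ba^*$. Fix $i$ and assume that $T_{a_i}\varphi\rightharpoonup\phi$. Then $\phi\perp Z^l$ for all $l$.

Let $\phi'$ be smooth, compactly supported and $\perp Z^l$ for all $l$. By \eqref{dec}, $\iota_{a_i}\phi'$ is at distance $o(1)$ from $X_\ba$. Testing with it, and using \eqref{dec} again, we get $\mathcal L_1(\phi,\phi')=0$. By nondegeneracy $\phi=0$. Hence $\int_{\dM}W_{a_i}^{p-2}\varphi^2\to0$ for each $i$, and $J_0''(W_\ba)[\varphi,\varphi]\to1$, a contradiction.
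\end{proof}

In the next proof we use Korn's inequality for $\D$ (see \cite{Da}): on a bounded Lipschitz domain of $\mathbb R^n$, $n\ge3$,
\[
\|Y\|_{H^1}\le C(\|\D Y\|_{L^2}+\|Y\|_{L^2}).
\]
We also use that the third derivatives of $Y$ are constant linear combinations of the second derivatives of $\D Y$.

\begin{proof}[Proof of Lemma \ref{hess}]
Let $K=\chi P$. In Steps 1 and 2 we rescale so that $\delta=1$.

\emph{Step 1: transfer to the ball.} For metrics $\tilde g$ on $\B$, with second fundamental form $\mathrm{II}$, let
\[
\mathcal F(\tilde g)=\int_{\B}R_{\tilde g}+2\int_{\partial\B}\tr\mathrm{II}-2(n-2)|\partial\B|_{\tilde g}.
\]
Its first variation is (see \cite[Section 2]{ABL})
\begin{equation}\label{first}
\mathcal F'(\tilde g)T=-\int_{\B}\big\langle\mathrm{Ric}-\tfrac R2\tilde g,T\big\rangle-\int_{\partial\B}\big\langle\mathrm{II}-(\tr\mathrm{II}-n+2)\tilde g,T^\top\big\rangle,
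\end{equation}
where $T^\top$ is the tangential part of $T$. So the flat metric $g_0$ is a critical point.

Transport $K$ by \eqref{mob}, as a field of endomorphisms, to a smooth field $\bar K$ on $\B$. Let $\phi=U\bar\phi$ with $\bar\phi$ smooth on $\B$. By \eqref{div}, $\mathcal Q_1(K,\phi)$ is the second derivative at $s=0$ of $J_0(U+s\phi)$ in the metric $e^{sK}$. By conformal covariance, this energy equals $2^{1-n}c_n\mathcal F\big(4(U+s\phi)^{4/(n-2)}e^{sK}\big)$. Therefore
\[
\mathcal Q_1(K,\phi)=2^{1-n}c_n\,\mathcal F''(g_0)\big[\bar K+\tfrac4{n-2}\bar\phi g_0\big].
\]

\emph{Step 2: the second variation.} Minimize $\|\bar K-\D Y\|_{L^2(\B)}$ over vector fields $Y$ tangent to $\partial\B$. By Korn's inequality and regularity for coercive boundary problems, there is a smooth minimizer. The tensor $T=\bar K-\D Y$ satisfies $\tr T=0$, $\dv T=0$, and $T\nu=T_{\nu\nu}\nu$ on $\partial\B$.

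Choose $\bar\phi=\frac{n-2}{2n}\dv Y$. Then $\bar K+\frac4{n-2}\bar\phi g_0$ is the sum of $T$ and the Lie derivative of $g_0$ along $Y$. By diffeomorphism invariance we only need $\mathcal F''(g_0)[T]$.

In the direction $T$, the variations of $\mathrm{Ric}$ and $R$ are $-\frac12\Delta T$ and $0$. For tangential indices $i,j$, on $\partial\B$ we have $\nabla_iT_{j\nu}=T_{\nu\nu}\delta_{ij}-T_{ij}$. Since $\dv T=0$, this gives $\nabla_\nu T_{\nu\nu}=-nT_{\nu\nu}$. The variation of $\mathrm{II}_{ij}$ is
\[
\tfrac12\big(\nabla_\nu T_{ij}-\nabla_iT_{j\nu}-\nabla_jT_{i\nu}+T_{\nu\nu}\delta_{ij}\big)=\tfrac12\nabla_\nu T_{ij}+T_{ij}-\tfrac12T_{\nu\nu}\delta_{ij},
\]
and that of $\tr\mathrm{II}$ is $\frac12T_{\nu\nu}$. Differentiating \eqref{first} and integrating by parts,
\begin{align*}
\mathcal F''(g_0)[T]&=\frac12\int_{\B}\langle\Delta T,T\rangle-\int_{\partial\B}\big(\tfrac12T_{ij}\nabla_\nu T_{ij}+T_{\nu\nu}^2\big)\\
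&=-\frac12\int_{\B}|\nabla T|^2-\frac{n+2}2\int_{\partial\B}T_{\nu\nu}^2\ \le\ -c\|T\|_{H^1(\B)}^2 .
\end{align*}
The last inequality holds because a constant $T$ with $T_{\nu\nu}\equiv0$ vanishes.

Next we arrange the orthogonality. We have $\int_{\partial\B}T_{\nu\nu}=\int_{\B}\dv(Ty)=0$ and $\bar K_{\nu\nu}=0$ on $\partial\B$. Since $Y$ is tangent to $\partial\B$,
\[
0=\int_{\partial\B}(\D Y)_{\nu\nu}=\Big(2-\frac2n\Big)\int_{\partial\B}\dv Y .
\]
So $\phi\perp U$. Adding to $Y$ a conformal Killing field $\frac12(1+|y|^2)v-(v\cdot y)y$ leaves $T$ unchanged and adds an arbitrary linear function to $\bar\phi$. So we can also achieve $\phi\perp Z^l$ for all $l$.

\emph{Step 3: the lower bound for $T$.} Hardy's inequality bounds $\int_{\B}|T|^2|y+e_n|^{-2}$ by $C\|T\|_{H^1}^2$. Returning to $\Rp$ and to the scale $\delta$, we obtain
\begin{equation}\label{gauge}
\mathcal Q_\delta(K,\phi)\le-c\int_{\Rp}|K-\D Y|^2d\varpi
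\end{equation}
for a vector field $Y$ with $Y_n(z,0)=0$.

Let $\Sigma_r=B_{2r}^+\setminus B_r^+$. We claim that $P\mapsto\inf_Y\|P-\D Y\|_{L^2(\Sigma_1)}$, with the infimum over $H^1$ fields such that $Y_n(z,0)=0$, is a norm on $\bigoplus_{m\le d}\mathcal C_m$. Indeed, by Korn's inequality the infimum is attained. If $P=\D Y$ on $\Sigma_1$, then $Y$ is a polynomial, so $P^m\in\mathcal G_m\cap\mathcal C_m=\{0\}$ for each $m$. By scaling,
\[
\int_{\Sigma_r}|P-\D Y|^2dx\ge c\sum_m|P^m|^2r^{2m+n}.
\]
Multiply by $\delta^{n-2}r^{2-2n}$ and sum over $r=\delta,2\delta,4\delta,\dots$ with $r\le r_0/2$. Then \eqref{gauge} gives $\mathcal Q_\delta(K,\phi)\le-cN^2$.

Finally, $\mathcal L_\delta$ is coercive on the functions orthogonal to $U_\delta$ and the $Z_\delta^l$. So
\[
c\|\nabla\phi\|_{L^2}^2-CN\|\nabla\phi\|_{L^2}-CN^2\le\mathcal Q_\delta(K,\phi)\le0,
\]
and $\|\nabla\phi\|_{L^2}\le CN$.
\end{proof}

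\begin{proof}[Proof of Lemma \ref{mass}]
We write $L,B$ for the operators of $g_{q_0}$, and put $\vartheta=\frac{n-2}2+\frac14$. Then $\vartheta<d+1$ and $\vartheta<n-2$. Since $h=O(|x|^{d+1})$, we have $L\Gamma=O(|x|^{d+1-n})$ and $B\Gamma=O(|x|^2)$, with the corresponding bounds on derivatives. Hence $L\Gamma\in L^s(M)$ for $s=n/(n-\vartheta)>2n/(n+2)$, and
\[
\lambda(\xi)=-\int_M\xi\,L\Gamma+\int_{\dM}\xi\,B\Gamma
\]
is continuous on $H^1(M)$. Let $\xi_0\in H^1(M)$ solve $E(\xi_0,\cdot)=-\lambda$. For $\xi$ vanishing near $q_0$ and small $\rho$,
\[
\mathcal M_\rho(\xi)=\mathcal M_\rho(0)+2\lambda(\xi)+E(\xi).
\]
Smooth functions vanishing near $q_0$ are dense in $H^1(M)$, and $2\lambda+E$ has minimum $\lambda(\xi_0)$. So it suffices to prove that $\mathcal M_\rho(0)+\lambda(\xi_0)$ has a negative limit.

The function $G=\Gamma+\xi_0$ satisfies $LG=0$ and $BG=0$ away from $q_0$. By elliptic regularity, $\xi_0\in W^{2,s}\subset L^{n/(n-2-\vartheta)}$. Rescaled estimates on half-annuli then show that $w=\xi_0/\Gamma$ satisfies $|\partial^jw|\le C|x|^{\vartheta-j}$ for $j\le2$ near $0$. In particular $G>0$ near $q_0$. Testing with the negative part of $G$ gives $G\ge0$, and the maximum principle gives $G>0$.

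The metric $\hat g=G^{4/(n-2)}g_{q_0}$ on $M\setminus\{q_0\}$ is scalar-flat with minimal boundary. In the coordinates $y=x/|x|^2$,
\[
\hat g=(1+w)^{\frac4{n-2}}\,O\,e^h\,O,\qquad O=I-2\theta\otimes\theta .
\]
So Theorem \ref{pmt} applies. If $\mathfrak m=0$, then $M\setminus\{q_0\}$ is conformal to a punctured ball, and the conformal map extends across $q_0$ by Liouville's theorem (cf.\ \cite{Al15}). This is excluded, so $\mathfrak m>0$.

In the computations below, quadratic terms are $O(\rho^{2\vartheta+2-n})=o(1)$, and the terms on the equator are $o(1)$ by \eqref{geo}. Put $e(r)=\int_{S_1^+}h_\ab(r\theta)\theta_\alpha\theta_\beta\,d\theta$. The divergence theorem for the field $h_\ab x_\alpha$ gives
\[
\int_{S_\rho^+}\theta_\alpha\partial_\beta h_\ab=\rho^{n-2}\big(ne+\rho e'\big)+o(\rho^{2n-4}).
\]
The same formula in the variable $y$, applied to $OhO$, yields
\begin{equation}\label{m}
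c_n\mathfrak m=\int_{S_\rho^+}\Gamma^2\partial_rw+c_n\rho^{2-n}(ne-\rho e')+o(1).
\end{equation}
The last term of $\mathcal M_\rho(0)$ is $c_n\rho^{2-n}\big((3n-4)e+\rho e'\big)+o(1)$.

Let $\partial_*=g^\ab\theta_\alpha\partial_\beta$. Green's formula on $M\setminus B_\rho^+$, applied to the pairs $(\Gamma,G)$ and $(\Gamma,\xi_0)$, gives
\begin{align*}
E_{M\setminus B_\rho^+}(\Gamma)+\lambda(\xi_0)&=-\int_{S_\rho^+}\big(\Gamma\partial_*\Gamma+\Gamma^2\partial_*w\big)+o(1)\\
&=\int_{\Rp\setminus B^+_\rho}\big|\nabla|x|^{2-n}\big|^2-(n-2)\rho^{2-n}e-\int_{S_\rho^+}\Gamma^2\partial_rw+o(1).
\end{align*}
Since $n-2=4(n-1)c_n$, adding these terms and using \eqref{m} we conclude that $\mathcal M_\rho(0)+\lambda(\xi_0)\to-c_n\mathfrak m<0$.
\end{proof}

\end{document}
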